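\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\trivial}[1]{\underline{\H}^{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\rt}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title[The three integrable systems of a CMC surface]{A short proof of
  the links between the three integrable systems of a CMC surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
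  A constant mean curvature surface in 3--space has a harmonic Gauss
  map, is isothermic and is constrained Willmore, and so carries three
  families of flat connections. Leschke showed that their parallel
  sections determine each other algebraically, and compared the
  resulting Darboux transforms, simple factor dressings and associated
  families. We give a short, self--contained proof of this comparison.
  After a Cayley transform of the spectral parameter, one use of the
  product rule exhibits the first family as a direct summand of the
  other two, and the dressing matrices become linear polynomials. One
  of the original assertions, on limits of Calapso transforms, is not
  true as stated: we show that it holds exactly for the spectral
  parameters $\pm1$, and prove the version which holds in general.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about \emph{CMC surfaces}, the surfaces in $\R^3$
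whose mean curvature is a non--zero constant, rests on the fact that
their Gauss--Codazzi equations express the flatness of a family of
connections. Parallel sections of the family produce new surfaces from
old ones, and its holonomy leads to the description of CMC tori by
spectral data, \cite{PS, hitchin, bobenko}.

There are three such families. The Gauss map $N$ of a CMC surface $f$
is harmonic, \cite{RV}, which gives flat connections $d^N_\mu$ of
complex rank 2. The surface is \emph{isothermic}, with the parallel
surface $g=f+N$ as a dual, which gives flat connections $d_\varrho$ of
rank 4. Finally, it is \emph{constrained Willmore}, and its conformal
Gauss map $S$ gives flat connections $d^S_\mu$, again of rank 4. Each
family comes with a Darboux transformation, a simple factor dressing
and an associated family of surfaces.

These constructions have been compared in several steps.
Hertrich-Jeromin and Pedit \cite{HP} found the initial condition under
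which a classical Darboux transform of $f$ is CMC, and Burstall
\cite{burstall} interpreted classical Darboux transforms as dressings.
Carberry, Leschke and Pedit \cite{CLP} proved that the
\emph{$\mu$--Darboux transforms} given by $d^N_\mu$ are CMC, and
Burstall, Dorfmeister, Leschke and Quintino \cite{BDLQ} identified them
with the simple factor dressings of the parallel surface. On the
constrained Willmore side, Bohle \cite[Section 6]{bohle} reduced the
holonomy of $d^S_\mu$ to that of a harmonic map into $S^2$, and
Quintino \cite{quintino} showed that the CMC spectral deformation is a
composition of the other two, see also \cite{BPP}. The full comparison
is due to Leschke \cite{L}: the parallel sections of each family are
obtained algebraically from those of any other, and the consequences
for the transformations are collected in \cite[Theorem 6.1]{L}.

The aim of this paper is to give a simpler proof of these results,
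which we state as Theorem \ref{thm:main}. We work throughout with the
Cayley transform $c=i\frac{\mu+1}{\mu-1}$ of the spectral parameter,
which occurs as an auxiliary constant in \cite{bohle, CLP, L}. In this
parameter $d^N_\mu=d+df\,(c+N)\inv$, and $\varrho=(1+c^2)\inv$.
Differentiating the relation $\alpha=N\beta+\beta c$ once, we obtain
isomorphisms of bundles with connection
\[
  d_\varrho\cong d^N_\mu\oplus d^N_{1/\mu}\,,\qquad
  d^S_\mu\cong d\oplus d^N_\mu\,,\qquad \mu\neq0,\pm1\,.
\]
This one line replaces the separate differentiations and dimension
counts of \cite[Theorems 4.1, 4.2, 4.5 and 5.2]{L}, and it also proves
that $d^N_\mu$ and $d^S_\mu$ are flat.

Each kind of transformation then needs one further observation. Up to a
scalar, the isothermic and the CMC dressing matrix are linear in the
spectral parameter, the familiar form of a Darboux matrix in soliton
theory, see e.g.\ \cite{cieslinski}. In Sections \ref{sec:iso} and
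\ref{sec:cmc} we therefore find the dressed surfaces by comparing
coefficients, without the analysis of poles and the Liouville arguments
of \cite{BDLQ, L}. To decide which Darboux transforms are CMC we
compute the mean curvature as in \cite[Theorem 4.11]{L}, but from the
right normal instead of the left one; the same formula then settles the
constrained Willmore case in Section \ref{sec:cw}. Lastly, the three
associated families are restrictions to three lines of one difference
quotient in two spectral parameters, a rescaling of Bobenko's formula
\cite{bobenko} for CMC surfaces in $S^3$. The limit statements express
its continuity.

This last description shows that one clause of \cite[Theorem 6.1]{L}
has to be corrected. The member $f^\alpha$ of the CMC associated family
with parameter $\mu\in S^1$ is claimed there to be a limit of Calapso
transforms of $f$ as their parameter tends to $\frac12(1-\Re\mu)$. We
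prove this for $\mu=\pm1$, and show that for all other $\mu$ it fails
for every $f$. What holds for all $\mu$ is that $f^\alpha$ is a limit
of its own Calapso transforms. The constrained Willmore limit has to be
read with the normalisation of \cite[Theorem 5.4]{L}, see Remark
\ref{rem:cwlimit}. All other assertions are proved as they stand. From
the literature we use only definitions and the basic surface theory
recalled in Section \ref{sec:conformal}.

\section{Preliminaries}

We fix notation and recall the objects to be compared, following the
conventions of \cite{L}. Since all transforms live on the universal
cover, we assume that the Riemann surface $M$ is connected and simply
connected.

\subsection{Conformal immersions}
\label{sec:conformal}

We identify $\R^4=\H$ and $\R^3=\Im\H$, and put $*\omega=\omega\circ J$
where $J$ is the complex structure of $M$. Given $N:M\to S^2\subset
\R^3$, so that $N^2=-1$, we say that an $\H$--valued 1--form $\omega$
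has \emph{type $N$} if $*\omega=N\omega$. Every 1--form is uniquely the
sum of a form of type $N$ and a form of type $-N$.

A conformal immersion $f:M\to\H$ has a left normal $N$ and a right
normal $R$, defined by $*df=Ndf=-dfR$. If $\Re f$ is constant, then
$N=R$ is the Gauss map, and the mean curvature $H$ is characterised by
\begin{equation}
\label{eq:H}
  dN+Hdf\quad\text{has type } -N\,,
\end{equation}
see \cite[Section 7.2]{BFLPP}. We say that a map into $\H$ \emph{has
  CMC} if its real part is constant and its mean curvature, where it is
immersed, is constant. We do not prescribe the value of this constant.

From now on $f:M\to\R^3$ is a conformal immersion with $H=1$ which is
not part of a round sphere, and $g=f+N$. Then
\begin{equation}
\label{eq:basic}
  dN=dg-df\,,\qquad *df=Ndf=-dfN\,,\qquad *dg=-Ndg=dgN\,,
\end{equation}
and hence $df\wedge dg=dg\wedge df=0$, that is, $g$ is \emph{dual} to
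$f$. The zeros of $dg$ are the umbilics of $f$, which are isolated
because the Hopf differential is holomorphic. Away from them $g$ has
Gauss map $-N$ and, by \eqref{eq:H}, mean curvature $1$.

As a map into $\HP^1$, the surface is the line subbundle $L=\psi\H$ of
$\trivial2=M\times\H^2$. We always use the frame
\[
  e=\begin{pmatrix}1\\0\end{pmatrix},\qquad
  \psi=\begin{pmatrix}f\\1\end{pmatrix},\qquad d\psi=e\,df\,.
\]

\subsection{The associated families of flat connections}

We view $\H$ and $\H^2$ as complex vector spaces by right
multiplication. For $z\in\C$, the bold letter $\rt z$ denotes the
operator $\xi\mapsto\xi z$. It commutes with $d$ and with all left
multiplications. For $\mu\in\C\setminus\{0\}$ put
$a=\frac12(\mu+\mu\inv)$ and $b=\frac i2(\mu\inv-\mu)$. The families
given by the Gauss map, by the dual surface $g$ and by the conformal
Gauss map are
\begin{align*}
  d^N_\mu\alpha&=d\alpha+\tfrac12df\,(N\alpha(a-1)+\alpha b)\,,\\
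  d_\varrho\varphi&=d\varphi+\eta\varphi\varrho\,,\qquad\varrho\in\C\,,\\
  d^S_\mu\varphi&=d\varphi+\tfrac12\psi\,dg\,(-N\beta(a-1)+\beta b)\,,
\end{align*}
where $\varphi=e\nu+\psi\beta$, and where the quaternionic linear
\emph{retraction form} $\eta$ is given by $\eta e=\psi\,dg$ and
$\eta\psi=0$.

For $\mu\ne0,1$ we will always write
\begin{equation}
\label{eq:c}
  c=\frac b{1-a}=i\,\frac{\mu+1}{\mu-1}\,,\qquad
  \varrho=\frac{1-a}2=-\frac{(\mu-1)^2}{4\mu}=\frac1{1+c^2}\,.
\end{equation}
Every $\varrho\neq0$ comes from exactly one pair $\mu^{\pm1}$, which
corresponds to $\pm c$. The two values agree only for $\mu=-1$, where
$c=0$ and $\varrho=1$. If $\mu\in S^1$ then $c$ is real. Since
$N^2=-1$ we have
\begin{equation}
\label{eq:inverse}
  (\rt c\pm N)\inv=\rt\varrho\,(\rt c\mp N)\,,
\end{equation}
and the three families become
\begin{align}
  d^N_\mu&=d+df\,(\rt c+N)\inv\,,\label{eq:dN}\\
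  d_\varrho(e\nu+\psi\beta)&=e\,(d\nu+df\beta)
     +\psi\,(d\beta+dg\,\nu\varrho)\,,\label{eq:drho}\\
  d^S_\mu(e\nu+\psi\beta)&=e\,(d\nu+df\beta)
     +\psi\,(d\beta+dg\,(N\beta+\beta c)\varrho)\,.\label{eq:dS}
\end{align}
By \eqref{eq:drho} and $df\wedge dg=dg\wedge df=0$, the connection
$d_\varrho$ is flat.

\subsection{Darboux transforms and associated surfaces}

A section $\varphi=e\nu+\psi\beta$ with $d\varphi\in\Omega^1(L)$, that
is, with $d\nu=-df\beta$, defines the \emph{Darboux transform}
$\varphi\H$ of $f$, \cite{BLPP}. Its affine coordinate is
$f+\nu\beta\inv$. We denote it by $D_{\varphi,\varrho}(f)$ if $\varphi$
is $d_\varrho$--parallel and by $D^S_{\varphi,\mu}(f)$ if $\varphi$ is
$d^S_\mu$--parallel. A non--trivial $d^N_\mu$--parallel section
$\alpha$ gives the \emph{$\mu$--Darboux transform}
\[
  D^N_{\alpha,\mu}(f)=f+\alpha\beta\inv\,,\qquad
  \beta=(\rt c+N)\inv\alpha\,.
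\]
If $\varphi_0\H$ and $\varphi\H$ are Darboux transforms of $f$ and
$d\varphi=d\varphi_0\,\chi$, then $(\varphi-\varphi_0\chi)\H$ is the
\emph{2--step Darboux transform} they define by Bianchi permutability.

For $r\in\R$ the connection $d_r$ is quaternionic, and a parallel frame
$\Phi=(\varphi_1,\varphi_2):M\to\Gl(2,\H)$ defines the \emph{Calapso
  transform} $A_{\Phi,r}(f)=\Phi\inv L$. In the same way a
$d^S_\mu$--parallel frame, $\mu\in S^1$, defines the member
$A^S_{\Phi,\mu}(f)=\Phi\inv L$ of the constrained Willmore associated
family. The choice of $\Phi$ amounts to a M\"obius transformation. If
$\varphi_k=e\nu_k+\psi\beta_k$, then $\varphi_1x+\varphi_2$ lies in $L$
if and only if $\nu_1x+\nu_2=0$. Thus
\begin{equation}
\label{eq:quotient}
  \Phi\inv L\quad\text{has affine coordinate}\quad-\nu_1\inv\nu_2\,.
\end{equation}

\section{Isothermic surfaces}
\label{sec:iso}

We begin with the two facts about $d_\varrho$ which do not involve the
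other families.

\subsection{The $\varrho$--Darboux transformation}
\label{sec:rho}

Let $\varphi=e\alpha+\psi\beta$ be a non--trivial
$d_\varrho$--parallel section, $\varrho\ne0$, so that
\begin{equation}
\label{eq:system}
  d\alpha=-df\beta\,,\qquad d\beta=-dg\,\alpha\varrho\,.
\end{equation}
For use in Section \ref{sec:cw} we allow an extra constant $n\in\H$,
and put
\begin{equation}
\label{eq:TU}
  T=(\alpha+n)\beta\inv\,,\qquad U=\beta\varrho\inv\alpha\inv\,,\qquad
  \hat f=f+T\,,\qquad\hat g=g+U\,.
\end{equation}
We work on the open set $M_0$ where $\alpha$, $\alpha+n$, $\beta$ and
$dg$ are non--zero. It is dense: by \eqref{eq:system}, if $\alpha$ is
constant on an open set then $\beta=0$ there, and if $\beta=0$ on an
open set then $\alpha=0$ there, so that $\varphi$ is trivial. The
product rule and \eqref{eq:system} give
\begin{equation}
\label{eq:dhat}
  d\hat f=T\,dg\,U\inv\,,\qquad d\hat g=U\,df\,\beta\alpha\inv\,.
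\end{equation}
In particular, $\hat f$ has left normal $-TNT\inv$ and right normal
$-UNU\inv$. For $n=0$ we have $\hat f=D_{\varphi,\varrho}(f)$ and
$\beta\alpha\inv=T\inv$, so that $\hat g$ is dual to $\hat f$.

\subsection{Simple factor dressing}

Let $n=0$ and $E=\varphi\C$. The dressing matrix of \cite{L} acts on
the summands of $\trivial2=E\oplus Ej\oplus L$ by the scalars
\[
  \frac{1-\lambda/\varrho}{1-\lambda/\bar\varrho}\,,\qquad 1\,,\qquad
  \frac1{1-\lambda/\bar\varrho}\,.
\]
The \emph{simple factor dressing} $r_{E,\varrho}(f)$ is the isothermic
surface whose family of flat connections is the gauge of
$d+\rt\lambda\eta$ by this matrix; it is recovered as the kernel of the
new retraction form.

\begin{theorem}
\label{thm:isodress}
$r_{E,\varrho}(f)=D_{\varphi,\varrho}(f)$.
\end{theorem}

\begin{proof}
Let $Z$ be the quaternionic endomorphism with
$Z\varphi=\varphi\varrho\inv$ and $Z\psi=0$. Up to a scalar which is
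constant on $M$, the dressing matrix is $1-\rt\lambda Z$. Put
$\hat\eta=\eta+dZ$. As $d\varphi=-\eta\varphi\varrho$ takes values in
$L=\ker Z$, we have
$\hat\eta\varphi=\eta\varphi+d\varphi\,\varrho\inv=0$. Hence
$\hat\eta Z=0=Z\eta$, and comparing powers of $\lambda$ gives
\[
  (1-\rt\lambda Z)\circ(d+\rt\lambda\eta)
  =(d+\rt\lambda\hat\eta)\circ(1-\rt\lambda Z)\,.
\]
Let $\hat\psi=\varphi\beta\inv=\psi+eT$. Then $Ze=\hat\psi U$, so that
$\hat\eta\psi=-Zd\psi=-\hat\psi\,Udf$. With $\hat\eta\hat\psi=0$ this
gives $\hat\eta e=\hat\psi\,Udf\,T\inv=\hat\psi\,d\hat g$. Thus
$\hat\eta$ is the retraction form of $\hat f$ with dual $\hat g$.
\end{proof}

\section{CMC surfaces}
\label{sec:cmc}

We now compare $d_\varrho$ with the family of the harmonic Gauss map.

\subsection{Parallel sections}

For $\mu\neq0,1$ define the injective, complex linear bundle map
\[
  \iota_\mu:\trivial{}\to\trivial2\,,\qquad
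  \iota_\mu\alpha=e\alpha+\psi\,(\rt c+N)\inv\alpha\,,
\]
and let $V_\mu$ be its image. By \eqref{eq:inverse},
\begin{equation}
\label{eq:V}
  e\alpha+\psi\beta\in V_\mu\iff\alpha=N\beta+\beta c
  \iff\beta\varrho\inv+N\alpha=\alpha c\,.
\end{equation}

\begin{theorem}
\label{thm:split}
For $\mu\ne0,1$ we have
$d_\varrho\circ\iota_\mu=\iota_\mu\circ d^N_\mu$. In particular,
$d^N_\mu$ is flat, and the $d_\varrho$--parallel sections which lie in
$V_\mu$ at one point are exactly the sections $\iota_\mu\alpha$ with
$d^N_\mu\alpha=0$.

If also $\mu\neq-1$, then $\trivial2=V_\mu\oplus V_{1/\mu}$, where
\begin{equation}
\label{eq:components}
  e\alpha+\psi\beta=\iota_\mu\alpha_++\iota_{1/\mu}\alpha_-\,,\qquad
  \alpha_\pm=\tfrac12\big(\alpha\pm(\beta\varrho\inv+N\alpha)c\inv\big)\,.
\end{equation}
This section is $d_\varrho$--parallel if and only if
$d^N_\mu\alpha_+=0$ and $d^N_{1/\mu}\alpha_-=0$.
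\end{theorem}

\begin{proof}
Let $\alpha=(\rt c+N)\beta$ be any section. Since $dg$ anticommutes
with $N$ we have
$(\rt c+N)\,dg\,\alpha\varrho=dg\,(\rt c-N)\alpha\varrho=dg\,\beta$.
With $dN+df=dg$ we get
\begin{equation}
\label{eq:key}
  d\alpha+df\beta=(\rt c+N)\,d\beta+dg\,\beta
  =(\rt c+N)(d\beta+dg\,\alpha\varrho)\,.
\end{equation}
By \eqref{eq:dN} and \eqref{eq:drho} this says
$d_\varrho\iota_\mu\alpha=\iota_\mu d^N_\mu\alpha$. By \eqref{eq:V} the
first equation in \eqref{eq:components} is equivalent to
$\alpha_++\alpha_-=\alpha$ and
$(\alpha_+-\alpha_-)c=\beta\varrho\inv+N\alpha$. For $c\ne0$ these have
the stated unique solution.
\end{proof}

The last bracket in \eqref{eq:key} is
$d\beta+dg\,(\rt c-N)\inv\beta=d^{-N}_\mu\beta$, where $d^{-N}_\mu$ is
the family of the parallel surface $g$. So \eqref{eq:key} also shows
that
\begin{equation}
\label{eq:parallel}
  d^N_\mu\alpha=0\iff d^{-N}_\mu\beta=0\,.
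\end{equation}

\begin{rem}
The parallel endomorphism which acts by $\pm\varrho c$ on
$V_{\mu^{\pm1}}$ sends $e\alpha+\psi\beta$ to
$e(\beta+N\alpha\varrho)+\psi(\alpha-N\beta)\varrho$. It is a
quaternionic form of the linear conserved quantity of a CMC surface,
see \cite{BS}. We will not need this interpretation.
\end{rem}

\subsection{The associated family}

Let $\alpha_t$ be non--trivial $d^N_{\exp(it)}$--parallel sections
which depend smoothly on $t\in\R$. They have no zeros. The \emph{CMC
  associated family} is defined by the Sym--Bobenko formula
\[
  f^\alpha=A^N_{\alpha,s}(f)
  =-2\alpha_s\inv\tfrac{d}{dt}\alpha_t|_{t=s}\,,\qquad\alpha=\alpha_s\,.
\]
We replace the derivative by a difference quotient and put
\[
  f_{u,v}=-2\alpha_u\inv\,\frac{\alpha_v-\alpha_u}{v-u}
  =\frac{2}{v-u}\,(1-\alpha_u\inv\alpha_v)\,,\qquad
  N_{u,v}=\alpha_u\inv N\alpha_v\,.
\]
Then $f_{u,v}$ extends smoothly to $\R^2\times M$, with
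$f_{s,s}=f^\alpha$.

With $R_t=\exp(-tN)$ and $P_t=\frac12N(R_t-1)$, the definition of
$d^N_\mu$ reads $d\alpha_t=-dfP_t\alpha_t$. Therefore
\begin{equation}
\label{eq:dquot}
  d(\alpha_u\inv\alpha_v)=-\alpha_u\inv df\,(P_v-P_u)\,\alpha_v\,.
\end{equation}
For $u=s-\tau$ and $v=s+\tau$ we have $P_v-P_u=R_s\sin\tau$ and
$N(P_u+P_v)=1-R_s\cos\tau$, so that by \eqref{eq:basic}
\begin{equation}
\label{eq:duv}
  df_{u,v}=\frac{\sin\tau}\tau\,\alpha_u\inv df\,R_s\,\alpha_v\,,\qquad
  dN_{u,v}=\alpha_u\inv(dg-\cos\tau\,df\,R_s)\,\alpha_v\,.
\end{equation}
For $\tau=0$ this shows, by \eqref{eq:H}, that $f^\alpha$ is an
immersion with constant real part, Gauss map
$N^\alpha=\alpha\inv N\alpha$ and mean curvature $1$. Since
$P_{s+t}-P_s=R_sP_t$, equation \eqref{eq:dquot} says that
$\alpha_s\inv\alpha_{s+t}$ is $d^{N^\alpha}_{\exp(it)}$--parallel.
Using these sections for $f^\alpha$ we obtain
\begin{equation}
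\label{eq:shift}
  (f^\alpha)_{u,v}=f_{s+u,s+v}\,.
\end{equation}

\begin{theorem}
\label{thm:isolimit}
Let $\mu=\exp(is)$ and $r(\mu)=\frac12(1-\cos s)$, and let $r$ range
over $(0,1)$. For suitable parallel frames $\Phi$, depending on $r$,
\[
  f^\alpha=\lim_{r\to0}A_{\Phi,r}(f^\alpha)\,,\qquad\text{and}\qquad
  f^\alpha=\lim_{r\to r(\mu)}A_{\Phi,r}(f)\quad\text{if }\mu=\pm1\,,
\]
smoothly on compact sets. If $\mu\neq\pm1$, then there is no choice of
frames for which the second limit holds, even pointwise.
\end{theorem}

\begin{proof}
Let $u+v\in2\pi\Z$ and $\lambda=\exp(iv)\ne\pm1$. By Theorem
\ref{thm:split}, $V_{1/\lambda}$ and $V_\lambda$ are complementary
quaternionic line bundles, and
$(\iota_{1/\lambda}\alpha_u,\iota_\lambda\alpha_v)$ is a
$d_{r(\lambda)}$--parallel frame. So by \eqref{eq:quotient} the map
$-\alpha_u\inv\alpha_v$, and with it $f_{u,v}$, is a Calapso transform
of $f$ with parameter $r(\lambda)$. Both limits are now the statement
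$f_{s-t,s+t}\to f_{s,s}$ as $t\to0$: the first by \eqref{eq:shift}, the
second because $2s\in2\pi\Z$.

It remains to treat $s\notin\pi\Z$. Suppose that
$m_t\circ f_{-t,t}\to f_{s,s}$ pointwise as $t\to s$, with
$m_t\in\Gl(2,\H)$. Scale the $m_t$ to norm 1 and let $m\ne0$ be a limit
point. If $m$ had rank one, then $f_{s,s}$ would be constant on the set
where $f_{-s,s}\neq\ker m$, which is impossible since both maps are
immersions. Thus $f_{s,s}=m\circ f_{-s,s}$ for a M\"obius
transformation $m$, and the two surfaces have the same principal
directions.

By \eqref{eq:duv} the normal bundle of $f_{u,v}$ is spanned by
$N_{u,v}$ and $\alpha_u\inv\alpha_v$, and the derivative of the latter
is a real multiple of $df_{u,v}$. Hence $X\neq0$ is a principal
direction of $f_{u,v}$ if and only if
\begin{equation}
\label{eq:principal}
  dg(X)\in\R\,df(X)\,R_{(u+v)/2}\,.
\end{equation}
At a point with $dg\ne0$, a common principal direction of $f_{-s,s}$
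and $f_{s,s}$ therefore forces $R_s\in\R$, contradicting
$s\notin\pi\Z$.
\end{proof}

\begin{rem}
\label{rem:isolimit}
The second limit is stated for all $\mu\in S^1$ in
\cite[Theorems 4.9 and 6.1]{L}. The last step of the proof given there
identifies a Calapso transform of $f^\alpha$, which uses the parameters
$\mu\lambda$ and $\mu\lambda\inv$, with one of $f$, which uses
$\mu\lambda$ and $(\mu\lambda)\inv$. These agree only if $\mu^2=1$.
\end{rem}

\subsection{The $\mu$--Darboux transformation}

Let $\alpha$ be a non--trivial $d^N_\mu$--parallel section,
$\mu\ne0,1$. Then $\varphi=\iota_\mu\alpha=e\alpha+\psi\beta$ is
$d_\varrho$--parallel, and $\alpha$ and $\beta$ have no zeros. We use
the notation \eqref{eq:TU} with $n=0$ and put
\[
  B=\beta c\beta\inv\,,\qquad C=\alpha c\alpha\inv\,,\qquad
  \check N=TNT\inv\,.
\]
The two equations in \eqref{eq:V} say that $T=N+B$ and $U=C-N$.
Conjugating the first of them by $T$, we have altogether
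\begin{equation}
\label{eq:BC}
  T=N+B=\check N+C\,,\qquad U=C-N\,.
\end{equation}

\begin{prop}[see \cite{CLP, L}]
\label{prop:mu}
We have
\[
  \hat f=D^N_{\alpha,\mu}(f)=g+B\,,\qquad
  \hat g=D^{-N}_{\beta,\mu}(g)=f+C\,.
\]
Both surfaces have CMC with mean curvature $1$, and $\hat g$ is an
immersion with Gauss map $\check N$.
\end{prop}

\begin{proof}
By \eqref{eq:parallel} and $(\rt c-N)\inv\beta=\alpha\varrho$ we have
$D^{-N}_{\beta,\mu}(g)=g+U$, and the formulae follow from
\eqref{eq:BC}. Both surfaces have the constant real part $\Re c$. Hence
the left and right normals of $\hat f$ agree, that is,
$UNU\inv=\check N$, and by \eqref{eq:dhat} the Gauss maps of $\hat f$
and $\hat g$ are $-\check N$ and $\check N$. As
$\hat f=\hat g+\check N$ by \eqref{eq:BC}, both mean curvatures are $1$
by \eqref{eq:H}.
\end{proof}

For the converse we return to the general situation of Section
\ref{sec:rho}.

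\begin{lemma}
\label{lem:cmc}
Let $e\alpha+\psi\beta$ be a non--trivial $d_\varrho$--parallel
section, $\varrho\neq0$, and let $n\in\H$. If
$\hat f=f+(\alpha+n)\beta\inv$ has CMC, then on $M_0$
\begin{equation}
\label{eq:condition}
  (\alpha+n)\varrho\inv\alpha\inv=1+(U+N)^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The Gauss map of $\hat f$ is $\hat N=-TNT\inv=-UNU\inv$. By
\eqref{eq:dhat} we have $U\inv dU=df\,Y-U\inv dg$ with
$Y=\beta\alpha\inv$, so that
\[
  -U\inv d\hat N\,U=dN+[U\inv dU,N]
  =df\,(YN+NY-1)+(U\inv N+NU\inv+1)\,dg\,.
\]
The last bracket commutes with $N$. The two summands therefore have
types $N$ and $-N$, and conjugation by $U$ turns these into $-\hat N$
and $\hat N$. By \eqref{eq:H} and $d\hat f=Tdg\,U\inv$, the mean
curvature $\hat H$ of $\hat f$ thus satisfies
\begin{equation}
\label{eq:Hhat}
  \hat H\,T=N-\hat N+U\,,\qquad\text{that is,}\qquad
  \hat N+\hat H\hat f-\hat g=(\hat H-1)f\,.
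\end{equation}

Suppose that the constant $\hat H$ is not $1$. Both
$d\hat N+\hat Hd\hat f$ and $d\hat g$ have type $-\hat N$, hence so has
$df$, and $\hat N=-N$. Then $T$ commutes with $N$, so that
$T=\Re\hat f+\kappa N$ for a real function $\kappa$, and
\[
  d\hat f=(1-\kappa)\,df+\kappa\,dg+N\,d\kappa\,.
\]
This form anticommutes with $N$ and has type $-N$, whence $d\kappa=0$
and $\kappa=1$. But then $\hat f$ is a translate of $g$, which has mean
curvature $1$.

So $\hat H=1$. Multiplying the first equation in \eqref{eq:Hhat} by $U$
from the right gives $TU=NU+UN+U^2$, which is \eqref{eq:condition}.
\end{proof}

\begin{theorem}
\label{thm:isodarboux}
Let $\mu\neq0,1$. The Darboux transforms $D_{\varphi,\varrho}(f)$ which
have CMC are exactly the $\mu$-- and the $\mu\inv$--Darboux transforms
of $f$.
\end{theorem}

\begin{proof}
One inclusion is Proposition \ref{prop:mu}. Conversely, assume that
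$D_{\varphi,\varrho}(f)$ has CMC, where $\varphi=e\alpha+\psi\beta$.
Fix $p\in M_0$ and let $q\in\H$ be the value of $\alpha\inv(U+N)\alpha$
at $p$. Then
\[
  \beta\varrho\inv+N\alpha=\alpha q\quad\text{at }p\,,\qquad
  q^2=\varrho\inv-1=c^2\,,
\]
the latter by Lemma \ref{lem:cmc} with $n=0$. If $q=-c$, then
$\varphi(p)\in V_{1/\mu}$ by \eqref{eq:V}. Otherwise $h=q+c$ is
non--zero, satisfies $qh=hc$, and commutes with $q^2=c^2$ and hence
with $\varrho$. So $\varphi h$ is $d_\varrho$--parallel, defines the
same surface as $\varphi$, and lies in $V_\mu$ at $p$. In both cases
Theorem \ref{thm:split} gives the claim.
\end{proof}

\begin{rem}
The factor $h$ is needed when $c^2<0$, because $c^2$ then has a whole
2--sphere of square roots in $\H$.
\end{rem}

\subsection{Simple factor dressing}

We keep the notation of \eqref{eq:BC} and put $E=\alpha\C$. The
dressing matrix of \cite{BDLQ} acts on the summands of
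$\trivial{}=E\oplus Ej$ by the scalars
\[
  \gamma_\lambda=\frac{1-\bar\mu\inv}{1-\mu}\,
  \frac{\lambda-\mu}{\lambda-\bar\mu\inv}\qquad\text{and}\qquad1\,.
\]
The \emph{simple factor dressing} $r^N_{E,\mu}(f)$ is the CMC surface
whose family of flat connections is the gauge of $d^N_\lambda$ by this
matrix. A family determines its surface up to translation, since
$d^N_\lambda-d^N_{1/\lambda}$ is $df$ times the scalar
$\frac i2(\lambda\inv-\lambda)$.

\begin{theorem}
\label{thm:cmcdress}
Let $\mu\ne0,1$. Up to translation,
\[
  r^N_{E,\mu}(f)=f+\alpha c\alpha\inv=D^{-N}_{\beta,\mu}(g)\,.
\]
For $\mu\neq-1$ this is the 2--step Darboux transform of $f$ given by
$g=D^N_{\alpha_0,-1}(f)$ and $D^N_{\alpha,\mu}(f)$, where $\alpha_0$ is
any non--trivial $d^N_{-1}$--parallel section.
\end{theorem}

\begin{proof}
In the parameter $z=i\frac{\lambda+1}{\lambda-1}$ we have
$\gamma_\lambda=\frac{z-c}{z-\bar c}$. Since $C\alpha=\alpha c$ and
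$C\alpha j=\alpha j\bar c$, the dressing matrix is $\rt z-C$, up to a
scalar which is constant on $M$. By \eqref{eq:BC} we have
$N-C=\check N-B$ and $CN=TN-\check NN=\check N(T-N)=\check NB$, that
is,
\[
  (\rt z-C)(\rt z+N)=(\rt z+\check N)(\rt z-B)\,.
\]
Let $d^{\check N}_\lambda=d+d\hat g\,(\rt z+\check N)\inv$ be the family
of $\hat g=f+C$. For any section $\xi=(\rt z+N)\zeta$ we obtain, using
$dC=d\hat g-df$,
\begin{align*}
  d^{\check N}_\lambda(\rt z-C)\xi-(\rt z-C)\,d^N_\lambda\xi
  &=\big(-dC\,(\rt z+N)+d\hat g\,(\rt z-B)-(\rt z-C)\,df\big)\zeta\\
  &=(U\,df-d\hat g\,T)\,\zeta\,.
\end{align*}
This vanishes by \eqref{eq:dhat}, so $\hat g$ is the dressed surface.

For $\mu=-1$ we have $c=0$, so that
$\varphi_0=\iota_{-1}\alpha_0=(e-\psi N)\alpha_0$ defines the Darboux
transform $g$. From $d\varphi_0=-\psi\,dg\,\alpha_0$ and
$d\varphi=-\psi\,dg\,\alpha\varrho$ we get
$\chi=\alpha_0\inv\alpha\varrho$. By \eqref{eq:V} and
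$1-\varrho=c^2\varrho$,
\[
  \varphi-\varphi_0\chi=e\alpha(1-\varrho)+\psi(\beta+N\alpha\varrho)
  =(e\alpha c+\psi\alpha)\,c\varrho\,.
\]
For $c\ne0$ this spans the line with affine coordinate
$f+\alpha c\alpha\inv$.
\end{proof}

\section{Constrained Willmore surfaces}
\label{sec:cw}

The results for the third family follow from those of Section
\ref{sec:cmc} without further differentiation.

\subsection{Parallel sections and the associated family}

\begin{theorem}
\label{thm:cwsplit}
Let $\mu\neq0,1$. Every section $e\nu+\psi\beta$ is uniquely of the
form $en+\iota_\mu\alpha$, namely with $\alpha=N\beta+\beta c$ and
$n=\nu-\alpha$, and
\[
  d^S_\mu(en+\iota_\mu\alpha)=e\,dn+\iota_\mu d^N_\mu\alpha\,.
\]
In particular, $d^S_\mu$ is flat, and the section is parallel if and
only if $n$ is constant and $d^N_\mu\alpha=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:drho} and \eqref{eq:dS}, the connection $d^S_\mu$ agrees
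with $d$ on $e\H$ and with $d_\varrho$ on $V_\mu$. Now apply Theorem
\ref{thm:split}.
\end{proof}

\begin{theorem}
\label{thm:cwlimit}
Let $f^\alpha=A^N_{\alpha,s}(f)$, with conformal Gauss map $S^\alpha$.
For suitable parallel frames $\Phi$, depending on $\lambda\in S^1$,
\[
  f^\alpha=\lim_{\lambda\to1}A^{S^\alpha}_{\Phi,\lambda}(f^\alpha)
\]
smoothly on compact sets.
\end{theorem}

\begin{proof}
Let $\lambda=\exp(it)\ne1$. In the family $\alpha_t$ the section with
$t=0$ is constant, so $(e\alpha_0,\iota_\lambda\alpha_t)$ is a
$d^S_\lambda$--parallel frame. By \eqref{eq:quotient} we have
$f_{0,t}=A^S_{\Phi,\lambda}(f)$ for a suitable $\Phi$. Applied to
$f^\alpha$, this and \eqref{eq:shift} give
$A^{S^\alpha}_{\Phi,\lambda}(f^\alpha)=f_{s,s+t}$, which tends to
$f_{s,s}$.
\end{proof}

\begin{rem}
\label{rem:cwlimit}
This is the statement of \cite[Theorem 5.4]{L}. In
\cite[Theorem 6.1]{L} the limit is written as $\lambda\to\mu=\exp(is)$.
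There $\lambda$ has to be understood as the parameter $\exp(i(s+t))$ of
$f$, not of $f^\alpha$. Otherwise, as in the proof of Theorem
\ref{thm:isolimit}, $f_{s,2s}$ and $f_{s,s}$ would be M\"obius
equivalent, which \eqref{eq:principal} excludes for $\mu\neq1$.
\end{rem}

\subsection{Darboux transforms}

\begin{theorem}
\label{thm:cwdarboux}
Let $\mu\ne0,1$ and let $\varphi=en+\iota_\mu\alpha$ be
$d^S_\mu$--parallel. Then $D^S_{\varphi,\mu}(f)$ has CMC if and only if
$\alpha\neq0$ and $n=0$. In this case it equals $D^N_{\alpha,\mu}(f)$.
\end{theorem}

\begin{proof}
For $\alpha=0$ the transform is the point $\infty$, so let
$\alpha\ne0$. Then $\iota_\mu\alpha=e\alpha+\psi\beta$ is
$d_\varrho$--parallel and $D^S_{\varphi,\mu}(f)=f+(\alpha+n)\beta\inv$.
If this has CMC, Lemma \ref{lem:cmc} and \eqref{eq:BC} give
\[
  (\alpha+n)\varrho\inv\alpha\inv=1+C^2=\alpha\varrho\inv\alpha\inv\,,
\]
so $n=0$. The converse is Proposition \ref{prop:mu}.
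\end{proof}

\subsection{Simple factor dressing}

Let $W$ be the complex span of two $d^S_\mu$--parallel sections which
form a quaternionic frame $\Phi$. Following \cite{L}, see also
\cite{BQ, Lharm}, the \emph{simple factor dressing} $r^S_{W,\mu}(f)$ is
the surface $(\Phi c\Phi\inv-S)L$. Of the conformal Gauss map $S$ we
only need that it is quaternionic linear with $S\psi=-\psi N$. The
following short computation is that of \cite[Theorem 5.6]{L}.

\begin{theorem}
\label{thm:cwdress}
Let $\alpha$ be a non--trivial $d^N_\mu$--parallel section,
$\mu\neq0,1$. Let $E=\alpha\C$ and
$W=\Span_\C\{en,\iota_\mu\alpha\}$ with $n\in\H\setminus\{0\}$. Then
$r^S_{W,\mu}(f)=r^N_{E,\mu}(f)$ up to translation.
\end{theorem}

\begin{proof}
Put $\varphi=\iota_\mu\alpha=e\alpha+\psi\beta$ and
$\Phi=(en,\varphi)$. Since $\psi\beta=\varphi-(en)n\inv\alpha$,
\[
  (\Phi c\Phi\inv-S)\psi\beta=\varphi c-e\,ncn\inv\alpha+\psi N\beta
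  =e(\alpha c-ncn\inv\alpha)+\psi\alpha\,.
\]
Thus $r^S_{W,\mu}(f)=f+\alpha c\alpha\inv-ncn\inv$, and Theorem
\ref{thm:cmcdress} applies.
\end{proof}

\section{Conclusion}

The three integrable systems of a CMC surface meet in the bundle
$V_\mu$: it is parallel for both $d_\varrho$ and $d^S_\mu$, and both
restrict to $d^N_\mu$ on it. A parallel complement is $V_{1/\mu}$ in
the isothermic case and the point at infinity $e\H$ in the constrained
Willmore case. Collecting our results we obtain the correspondence of
parallel sections in \cite{L} and \cite[Theorem 6.1]{L}, amended as
explained in Remarks \ref{rem:isolimit} and \ref{rem:cwlimit}.

\begin{theorem}
\label{thm:main}
Let $f:M\to\R^3$ be a conformal immersion with $H=1$ which is not part
of a round sphere, and let $g=f+N$. In {\rm(i)}, {\rm(iii)} and
{\rm(iv)} the parameters range over $\mu\in\C\setminus\{0,\pm1\}$ and
$\varrho=-\frac{(\mu-1)^2}{4\mu}\in\C\setminus\{0,1\}$.
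\begin{enumerate}
\item[\rm(i)] There are isomorphisms
  $d_\varrho\cong d^N_\mu\oplus d^N_{1/\mu}$ and
  $d^S_\mu\cong d\oplus d^N_\mu$ which are algebraic in $f$, $N$ and
  $\mu$. Hence the parallel sections of any one family give those of
  the other two without integration.

\item[\rm(ii)] Let $f^\alpha=A^N_{\alpha,s}(f)$ and
  $\mu=\exp(is)\in S^1$. Up to M\"obius transformations, and with
  $r\in(0,1)$ and $\lambda\in S^1$,
  \[
    f^\alpha=\lim_{r\to0}A_{\Phi,r}(f^\alpha)
    =\lim_{\lambda\to\mu}A^{S^\alpha}_{\Phi,\lambda/\mu}(f^\alpha)\,.
  \]
  Moreover, $f^\alpha=\lim_{r\to r(\mu)}A_{\Phi,r}(f)$ up to M\"obius
  transformations, where $r(\mu)=\frac12(1-\cos s)$, if and only if
  $\mu=\pm1$.

\item[\rm(iii)] The following four sets coincide: the $\mu$--Darboux
  transforms $D^N_{\alpha,\mu}(f)$; the isothermic Darboux transforms
  $D_{\varphi,\varrho}(f)$ which have CMC; the isothermic simple factor
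  dressings $r_{E,\varrho}(f)$ which have CMC; and the constrained
  Willmore Darboux transforms $D^S_{\varphi,\mu}(f)$ which have CMC.

\item[\rm(iv)] The relation $\alpha=N\beta+\beta c$ is a bijection
  between the parallel sections of $d^N_\mu$ and those of $d^{-N}_\mu$.
  For a non--trivial such pair, $E=\alpha\C$ and
  $W=\Span_\C\{en,e\alpha+\psi\beta\}$ with $n\in\H\setminus\{0\}$, we
  have
  \[
    r^N_{E,\mu}(f)=r^S_{W,\mu}(f)=D^{-N}_{\beta,\mu}(g)
  \]
  up to translation. This surface is the 2--step Darboux transform of
  $f$ given by $g=D^N_{\alpha_0,-1}(f)$ and $D^N_{\alpha,\mu}(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorems \ref{thm:split} and \ref{thm:cwsplit}, and (ii) is
Theorems \ref{thm:isolimit} and \ref{thm:cwlimit}. Part (iii) is
Theorems \ref{thm:isodress}, \ref{thm:isodarboux} and
\ref{thm:cwdarboux}. Part (iv) is \eqref{eq:parallel} together with
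Theorems \ref{thm:cmcdress} and \ref{thm:cwdress}.
\end{proof}

\end{document}
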